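\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{\bf Pathwise Taylor Expansions for It\^o Random Fields\\ under Spatial Regularity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pathwise Taylor expansions of It\^o random fields $u$ whose drift depends on $(u,Du,D^2u)$ and whose diffusion part depends on $(u,Du)$. The existing theorems assume that $u$ is differentiable with respect to the Brownian path. We remove this assumption: $m$ continuous spatial derivatives give an expansion of order $m$, forward and backward in time, around all points outside a single null set, in any dimension. If the spatial increment is measured in a frame that moves with the noise, the remainder is as small as in the deterministic Taylor theorem, with no loss in the exponent and no logarithm. At order two the expansion is equivalent to the equation. We find the exact continuity condition on the diffusion coefficient under which this holds, and we show that it fails for systems. As an application, every regular solution of a fully nonlinear stochastic PDE of the class considered by Buckdahn, Bulla and Ma is a stochastic viscosity solution.
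\end{abstract}

\noindent{\it Mathematics subject classification:} 60H15, 60G17, 60L20, 35R60.

\section{Introduction}

Buckdahn, Bulla and Ma \cite{BBM}, continuing \cite{BM}, proved a Taylor formula for It\^o random fields that holds path by path. Write $B_{t,s}=B_s-B_t$ for the increments of a Brownian motion, for the moment one-dimensional. Their Theorem 2.3 says the following. {\it If $u$ is ``$3$-fold differentiable'' and $\alpha\in(\frac13,\frac12)$, then outside one null set, for all $(t,x)$ and for $h$ of either sign,
\begin{equation}\label{old}
u(t+h,x+k)=u(t,x)+ah+bB_{t,t+h}+\frac c2B_{t,t+h}^2+p\cdot k+\frac12X(k,k)+(q\cdot k)B_{t,t+h}+R,
\end{equation}
with explicit coefficients. On bounded sets $|R|\le \overline R\,(|h|+|k|^2)^{3\alpha}$, where $\overline R$ has moments of all orders.}

The theorem is designed for ``self-exciting'' fields, that is, for solutions of
\begin{equation}\label{spde}
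u(t,x)=u(0,x)+\int_0^tf(s,x,u,Du,D^2u)\,ds+\sum_{i=1}^\ell\int_0^tg_i(s,x,u,Du)\,dB^i_s .
\end{equation}
This equation needs two continuous spatial derivatives, and a solution that has them is called \emph{regular}. By contrast, $3$-fold differentiability, as set up in \cite[Example 2.5]{BBM}, takes nine spatial derivatives, with moments of all orders. Buckdahn, Ma and Zhang \cite{BMZ} extended \eqref{old} to all orders and dimensions. They assume that the path derivatives of $u$ exist and satisfy moment and H\"older bounds, and they point out that a classical solution need not have a pathwise Taylor expansion. In the rough path formulations \cite{BKMZ,DFJS}, temporal expansions of $u$ and its derivatives, with H\"older remainders, are part of the definition of the function spaces.

In this paper we show that \emph{every} regular solution has the expansion, once the remainder is measured correctly. Let $V_i$ be the derivative of $g_i$ in the gradient variable, taken at the base point. Suppose that $f$ is continuous and that the first derivatives of $g$ have modulus of continuity $o(1/\log(1/r))$. Then almost surely, and locally uniformly in the base point,
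\begin{equation}\label{peano}
R=o\Big(|h|+\Big|k+\sum_iV_iB^i_{t,t+h}\Big|^2\Big).
\end{equation}
Conversely, a field with this expansion solves \eqref{spde}. The shift of $k$ cannot be omitted, and the condition on $g$ cannot be weakened. The main theorem is a quantitative form of \eqref{peano} at every order $m\ge2$. It requires $m$ spatial derivatives of $u$, the least possible number, and neither path derivatives nor moments. It allows random coefficients, and for this reason it contains the theorem of \cite{BBM}.

The difficulty is that It\^o's formula cannot be iterated, since $Du$ need not be a semimartingale. Stochastic characteristics \cite{Ku} are not available either, since the derivatives of $g$ need not be Lipschitz. We define the Taylor polynomial algebraically, as a formal solution of \eqref{spde}. We then follow finitely many spatial averages of the remainder in a cylinder that moves along $-\sum_i V_iB^i$. In this frame the leading gradient noise cancels, and the estimate closes by interpolation. Both the frame and the polynomial may anticipate. We deal with this by rounding them to a deterministic grid, which also treats the two time directions at once.

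Several ingredients have antecedents. Removing gradient noise with constant coefficients by a Brownian shift is classical; see \cite{Kr}. That $D^2u$ enters the stochastic terms of \eqref{old} through the square of $k+VB_{t,t+h}$ was noticed in \cite[Section 6]{BBM}. Exchanging spatial for temporal regularity by mollification is a basic device for unbounded rough drivers \cite{BG}. L\'evy's modulus for the Brownian rough path is in \cite{FV05}. For a converse theorem based on a different notion of stochastic differential, see \cite{AI}.

Section 2 contains the notation and the statements, and Section 3 the basic estimates. The forward and backward expansions are proved together in Section 4. Section 5 contains the converse and the counterexamples, and Section 6 gives two applications to stochastic PDEs.

\section{Preliminaries and Statement of the Main Theorem}

Let $(\Omega,\mathcal F,\mathbf F,\PP)$ satisfy the usual conditions and carry an $\ell$-dimensional $\mathbf F$-Brownian motion $B$. The time interval is $[0,1]$; other intervals reduce to this one by shifting and scaling. Repeated noise indices $i,j$ are summed from $1$ to $\ell$, and $L^\infty_-=\bigcap_{p<\infty}L^p(\Omega)$.

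A \emph{field} is an adapted, jointly continuous random function on $[0,1]\times\R^{d'}$, for some $d'$. It belongs to $C^{0,m}$ if its spatial derivatives up to order $m$ are fields. The coefficients $f(t,x,u,p,X)$ and $g_i(t,x,u,p)$, with $x\in\R^d$, are real-valued fields. A \emph{regular solution} is a real-valued $u\in C^{0,2}$ such that, for each $x$, \eqref{spde} holds almost surely for all $t$.

We put
\[
\lambda(h)=\sqrt{|h|\log(e/|h|)},\qquad |h|\le1 .
\]
A \emph{modulus} is a continuous, concave, nondecreasing function $\theta$ on $[0,\infty)$ with $\theta(0)=0$ and $\theta(1)=1$. Thus $\theta(r)\ge r\wedge1$, and $\theta(Cr)\le C\theta(r)$ for $C\ge1$. Moduli may depend on $\omega$. Every field then has a modulus of continuity that is valid, up to a constant factor, on each bounded set: take a weighted sum of its moduli on an increasing sequence of balls.

\subsection{Polynomials in the path}

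Let $B^0_t=t$. The \emph{weight} $|w|$ of a word $w=i_1\cdots i_n$ in the letters $0,\dots,\ell$ is $n$ plus the number of its zeros. Put $I^\emptyset=1$ and, for $t\le s$,
\begin{equation}\label{I}
I^w_{t,s}=\int_{t<t_1<\dots<t_n<s}\circ\,dB^{i_1}_{t_1}\cdots\circ dB^{i_n}_{t_n},\qquad I^w_{s,t}=(-1)^nI^{i_n\cdots i_1}_{t,s}.
\end{equation}
We use continuous versions and two standard identities \cite{FV}, which hold almost surely for all times in any order. The product $I^{w}_{t,s}I^{w'}_{t,s}$ is the sum of $I^{w''}_{t,s}$ over the shuffles $w''$ of $w$ and $w'$, and
\begin{equation}\label{chen}
I^w_{t,s}=\sum_{w=w'w''}I^{w'}_{t,\tau}I^{w''}_{\tau,s}.
\end{equation}

A \emph{polynomial} is a finite formal sum $P=\sum c_{w,\beta}\,w\,y^\beta$, where $y$ is a Euclidean variable and $\beta$ a multi-index. The term $wy^\beta$ has degree $|w|+|\beta|$, and $\Pi_n$ deletes the terms of degree larger than $n$. Words are multiplied by shuffling. The polynomials then form a graded commutative algebra, and the evaluation
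\[
P_{t,s}(y)=\sum c_{w,\beta}\,I^w_{t,s}\,y^\beta
\]
is multiplicative. We write $D$ for differentiation in $y$. For $0\le i\le\ell$, the linear map $\partial_i$ removes the last letter of a word if that letter is $i$, and sends every other word to $0$. Put $\cL=\partial_0+\frac12\sum_{i\ge1}\partial_i^2$. For deterministic $P$,
\begin{equation}\label{dP}
dP_{0,s}(y)=(\cL P)_{0,s}(y)\,ds+(\partial_iP)_{0,s}(y)\,dB^i_s .
\end{equation}

\begin{defn}\label{class}
A field $\phi$ is of class $\cT^{n,\theta}$ if there are polynomials $\hat\phi^{t,y}$ of degree at most $n$, whose coefficients are fields in $(t,y)$, with the following property. Almost surely, for each bounded set $U$ there is $K<\infty$ such that
\[
|\phi(s,y+z)-\hat\phi^{t,y}_{t,s}(z)|\le Kr^n\theta(r)\qquad\text{if } y\in U\text{ and } r:=\lambda(s-t)+|z|\le1 .
\]
If $K$ also bounds the coefficients on $[0,1]\times U$, we call it a \emph{bound for $\phi$ on $U$}.
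\end{defn}

A deterministic $C^n$ function whose $n$th derivatives have local modulus $\theta$ is of class $\cT^{n,\theta}$, by the ordinary Taylor formula. Every field is of class $\cT^{0,\theta}$ for some $\theta$. The definition is imposed only on $f$ and $g$, and its purpose is to allow them to be random.

\subsection{The main theorem}

Fix $m\ge2$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $f$ is of class $\cT^{m-2,\theta_f}$ and is Lipschitz in $(u,p,X)$ on bounded sets.
\item[(A2)] Each $g_i$ is of class $\cT^{m-1,\theta_g}$.
\item[(A3)] $u$ is a regular solution of \eqref{spde} and belongs to $C^{0,m}$.
\end{itemize}
Let $\mu$ be a modulus of continuity of $D^mu$ in $x$, locally uniformly in $(t,x)$. Given $N\ge1$, put $Z=[0,1]\times\{|x|\le N+2\}$, and let $U$ be the closed unit neighbourhood of the range of $(x,u,Du,D^2u)$ on $Z$. We call $K=K(\omega)\ge2$ a \emph{bound of the data} if
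\begin{itemize}
\item on $Z$ we have $|D^ju|\le K$ for $j\le m$, and $|D^mu(t,x)-D^mu(t,x')|\le K\mu(|x-x'|)$;
\item on $U$ it is a bound for $f$ and the $g_i$, and a Lipschitz constant of $f$ in $(u,p,X)$.
\end{itemize}
Such a bound exists almost surely.

We now define the Taylor polynomial at a point $(t,x)$. Let $\hat f$ and $\hat g_i$ be the polynomials of Definition \ref{class} at time $t$ and at the point $(x,u,Du,D^2u)(t,x)$. For a polynomial $P$ in $y\in\R^d$, let $P^\circ$ be $P$ minus its term of degree zero. Substitution in the algebra of polynomials gives
\[
\hat f[P]=\hat f\big(y,P^\circ,(DP)^\circ,(D^2P)^\circ\big),\qquad \hat g_i[P]=\hat g_i\big(y,P^\circ,(DP)^\circ\big).
\]
The \emph{Taylor polynomial} $P=P^{t,x}=\sum_w w\,P^{(w)}(y)$ is the polynomial of degree at most $m$ with
\begin{equation}\label{formal}
P^{(\emptyset)}(y)=\sum_{|\beta|\le m}\frac{D^\beta u(t,x)}{\beta!}\,y^\beta,\qquad
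\cL P=\Pi_{m-2}\hat f[P],\qquad \partial_iP=\Pi_{m-1}\hat g_i[P]\quad(1\le i\le\ell).
\end{equation}
It exists and is unique. Indeed, the last two equations say that
\[
P^{(wi)}=(\Pi_{m-1}\hat g_i[P])^{(w)},\qquad P^{(w0)}=(\Pi_{m-2}\hat f[P])^{(w)}-\tfrac12\textstyle\sum_iP^{(wii)},
\]
and the coefficients of $w$ in $\hat f[P]$ and $\hat g_i[P]$ involve only the $P^{(w')}$ with $|w'|\le|w|$. This is a recursion on the weight. It expresses the coefficients of $P$ as universal polynomials in the $D^\beta u(t,x)$ and the coefficients of $\hat f$ and $\hat g_i$.

Let $V_i=D_pg_i(t,x,u(t,x),Du(t,x))\in\R^d$, which is the coefficient of the variable $p$ in $\hat g_i$. Put
\begin{gather*}
R=R(t,x;h,k)=u(t+h,x+k)-P^{t,x}_{t,t+h}(k),\\
\rho=|h|^{1/2}+|k+V_iB^i_{t,t+h}|,\qquad r=\lambda(h)+|k| .
\end{gather*}

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)} and let $N\ge1$. There are a random variable $\Xi\in L^\infty_-$ and an exponent $\nu=\nu(m,d,\ell)$ such that, almost surely, for every bound $K$ of the data,
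\begin{equation}\label{est}
|R|\le(K\Xi)^\nu\Big\{\rho^m\mu(\rho)+|h|\,r^{m-2}\theta_f(r)+r^m\theta_g(r)\Big\}
\end{equation}
for all $t,t+h\in[0,1]$, $|x|\le N$ and $|k|\le1$.
\end{thm}

The modulus of the solution is evaluated at $\rho$, which contains no logarithm. L\'evy's modulus appears only together with the moduli of the coefficients. In the next statements, $o$ and $O$ refer to $\rho\to0$ and are uniform in $t\in[0,1]$ and in bounded $x$.

\begin{cor}\label{cor}
Assume {\rm(A1)--(A3)}. The following hold almost surely.
\begin{itemize}
\item[\rm(i)] If $\theta_f(r)\log^{(m-2)/2}(1/r)\to0$ and $\theta_g(r)\log^{m/2}(1/r)\to0$ as $r\to0$, then $R=o(\rho^m)$.
\item[\rm(ii)] Let $\theta_f(r)=\theta_g(r)=r^{\gamma'}$ and $0<\gamma<\gamma'\le1$. Then $R=O(\rho^{m+\gamma})$ if and only if $D^mu$ is locally $\gamma$-H\"older continuous in $x$, uniformly in $t$.
\end{itemize}
\end{cor}

For $m=2$ the recursion is easily solved. Let $g_{ji}$ be the coefficient in $\hat g_i$ of the one-letter word $j$; it vanishes when $g_i$ is deterministic. With all coefficients taken at the base point, put
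\[
q_i=D_xg_i+(D_ug_i)\,Du+D^2u\,V_i,\qquad c_{ji}=g_{ji}+g_jD_ug_i+V_i\cdot q_j .
\]
Then
\begin{equation}\label{second}
\begin{split}
u(t+h,x+k)={}&u+\big(f-\tfrac12c_{ii}\big)h+g_iB^i_{t,t+h}+c_{ji}I^{ji}_{t,t+h}\\
&+Du\cdot k+\tfrac12D^2u(k,k)+(q_i\cdot k)B^i_{t,t+h}+R .
\end{split}
\end{equation}
For $\ell=1$ this has the form \eqref{old}. Formula \eqref{second} defines $R$ for every $u\in C^{0,2}$, whether or not $u$ is a solution.

\begin{thm}\label{equiv}
Let $f$ be any field, and let the $g_i$ be of class $\cT^{1,\theta}$ with $\theta(r)\log(1/r)\to0$ as $r\to0$. For $u\in C^{0,2}$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $u$ is a regular solution of \eqref{spde}.
\item[\rm(b)] Almost surely, the remainder in \eqref{second} is $o(\rho^2)$.
\item[\rm(c)] For each $x$ and each stopping time $\tau$, almost surely on $\{\tau<1\}$,
\[
R(\tau,x;h,0)=o(h+|B_{\tau,\tau+h}|^2)\qquad\text{as }h\downarrow0 .
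\]
\end{itemize}
\end{thm}

The fields of \cite{BBM} are a special case of Theorem \ref{main}. There $\ell=1$, and $\zeta=\zeta_1$ is called \emph{$3$-fold differentiable} if there are vector-valued fields $\zeta_2,\zeta_3,\zeta_4$ with
\[
d\zeta_n=F_n(x,\zeta_{n+1})\,dt+G_n(x,\zeta_{n+1})\,dB,\qquad n=1,2,3 .
\]
Here $F_n$ and $G_n$ are smooth and, together with their derivatives, of polynomial growth. All four fields are in $C^{0,3}$, and the suprema on bounded sets of their derivatives of order $0,\dots,3$ are in $L^\infty_-$.

\begin{cor}\label{bbm}
A $3$-fold differentiable field satisfies \eqref{old} with the coefficients of {\rm\cite[Theorem 2.3]{BBM}}. On bounded sets $|R|\le\overline R\,r^3$ with $\overline R\in L^\infty_-$. In particular, that theorem holds.
\end{cor}

\begin{rem}
(i) The null set in Theorem \ref{main} does not depend on $(t,x,h,k)$. These may therefore be replaced by arbitrary random variables. If $K\in L^\infty_-$, then the constant in \eqref{est} is also in $L^\infty_-$.

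(ii) The path derivatives of \cite{BMZ} need not exist under our assumptions. For $\phi\in C^2(\R)$, the field $u=\phi(x+B_t)$ is a regular solution of $du=\frac12D^2u\,dt+Du\,dB$. But $Du(\cdot,x)$ is a semimartingale only if $\phi''$ is locally of bounded variation \cite{CJPS}.

(iii) Example \ref{sharp} shows that the first and third terms of \eqref{est} are attained, and that the condition on $\theta_g$ in Corollary \ref{cor}(i) and Theorem \ref{equiv} is exact. The second term is dominated by the third when $\theta_f\le\theta_g$. We do not claim that the condition on $\theta_f$, which is void for $m=2$, is exact for $m\ge3$.
\end{rem}

\section{Some fundamental estimates}

Below, $\Xi\in L^\infty_-$ is the maximum of $N+2$ and the finitely many random variables produced by Lemmas \ref{levy} and \ref{mart}. The letter $C$ denotes a quantity $(K\Xi)^\nu$, where $\nu$ depends only on $(m,d,\ell)$ and may change from line to line. The letter $c$ denotes a deterministic constant.

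For $n\ge1$ we write $\delta=2^{-n}$, and we let $\cJ_n$ be the set of intervals $[j\delta^2,(j+2)\delta^2]\cap[0,1]$ with $0\le j<4^n$. If $0<|s-t|\le\frac14$, there is a unique $n$ with
\begin{equation}\label{scale}
\delta^2/4<|s-t|\le\delta^2 .
\end{equation}
Then $s$ and $t$ lie in a common $J\in\cJ_n$, and the numbers $\delta\sqrt n$, $\lambda(s-t)$ and $\lambda(2\delta^2)$ are comparable.

The first lemma is known; compare \cite{FV05}. We include a proof that covers the time letter.

\begin{lem}\label{levy}
There is $\Xi\in L^\infty_-$ such that $|I^w_{t,s}|\le(\Xi\lambda(s-t))^{|w|}$ for all $s,t\in[0,1]$ and $|w|\le m^2$.
\end{lem}

\begin{proof}
By \eqref{I} we may take $t\le s$. Put
\[
\|I_{t,s}\|=\max_{1\le j\le m^2}\Big(j!\sum_{|w|=j}|I^w_{t,s}|\Big)^{1/j}.
\]
By \eqref{chen} and the binomial formula, $\|I_{t,s}\|\le\|I_{t,\tau}\|+\|I_{\tau,s}\|$. The law of $\|I_{t,s}\|$ is that of $\sqrt{s-t}\,\|I_{0,1}\|$. Since $I^w_{0,1}$ lies in the sum of the Wiener chaoses of order at most $|w|$, hypercontractivity shows that $\|I_{0,1}\|$ has a Gaussian tail. By a union bound, the supremum of $\|I_{t,s}\|/\lambda(s-t)$ over all dyadic intervals is in $L^\infty_-$. Any interval of length $h$ is, up to its endpoints, a union of nonoverlapping dyadic intervals with at most two of each length. It remains to note that $\sum_{2^{-j}\le h}\lambda(2^{-j})\le c\lambda(h)$.
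\end{proof}

The next lemma allows us to choose a martingale after seeing the whole path.

\begin{lem}\label{mart}
Let $\kappa\ge1$. For each $n\ge1$ let $\mathcal M_n$ be a family of at most $2^{\kappa n}$ continuous local martingales starting at $0$. There is $\Xi\in L^\infty_-$ such that, almost surely, for all $n$, all $M\in\mathcal M_n$ and all $\sigma\in[2^{-\kappa n},1]$,
\[
\langle M\rangle_1\le\sigma^2\quad\Longrightarrow\quad\sup_{s\le1}|M_s|\le\Xi\sqrt n\,\sigma .
\]
\end{lem}

\begin{proof}
The exponential martingale inequality gives
\[
\PP\big(\sup|M|>a\sqrt n\,\sigma,\ \langle M\rangle_1\le\sigma^2\big)\le2e^{-a^2n/2}.
\]
Let $\Xi_0$ be the best constant in the assertion when $\sigma$ is restricted to powers of $2$. Then
\[
\PP(\Xi_0>a)\le\sum_{n\ge1}2(\kappa n+1)2^{\kappa n}e^{-a^2n/2},
\]
so $\Xi_0\in L^\infty_-$. Take $\Xi=2\Xi_0$.
\end{proof}

Fix a smooth $\chi\ge0$ on $\R^d$ with integral $1$ and support in $\{|z|\le\frac12\}$. For a function $\psi$ we write $\psi_\e=\e^{-d}\psi(\cdot/\e)$. We use the stochastic Fubini theorem only for fields on compact sets, where it is justified by stopping.

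\begin{lem}\label{first}
Let $u\in C^{0,2}$ satisfy $du=a\,dt+b_i\,dB^i$, where $a$ and $b_i$ are fields. There is $\Xi\in L^\infty_-$ such that the following holds almost surely. Suppose that, on $Z$, the number $K\ge2$ bounds $u,Du,D^2u,a,b$ and the Lipschitz constant of $b$ in $x$. Write $r=\lambda(s-t)+|x'-x|$. Then for $|x|,|x'|\le N+1$,
\begin{equation}\label{first1}
|u(s,x')-u(t,x)|+|Du(s,x')-Du(t,x)|\le Cr .
\end{equation}
If moreover $|b(s,x')-b(t,x)|\le Kr$ on $Z$, then for $|x|,|x'|\le N+1$,
\begin{equation}\label{first2}
|u(s,x')-u(t,x)-Du(t,x)\cdot(x'-x)-b_i(t,x)B^i_{t,s}|\le Cr^2 .
\end{equation}
\end{lem}

\begin{proof}
First let $x'=x$ and $s\neq t$. Both estimates are trivial when $|s-t|\ge1/C$. So let $n,\delta,J$ be as in \eqref{scale}, with $\delta\le1/C$. Let $\xi$ be a point of $\delta^2\mathbb Z^d$ nearest to $x$. There are at most $2^{cn}$ possible pairs $(J,\xi)$, so Lemma \ref{mart} applies to the stochastic integrals over $J$ that appear below.

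For $|\beta|\le1$, the process $D^\beta(u*\chi_\delta)(\cdot,\xi)$ differs from $D^\beta u(\cdot,x)$ by at most $C\delta$. It is an It\^o process. Its drift $D^\beta(a*\chi_\delta)$ is at most $C/\delta$, and its diffusion coefficient $D^\beta(b*\chi_\delta)$ is at most $C$. By Lemma \ref{mart} its oscillation on $J$ is at most $C\delta\sqrt n$. This gives \eqref{first1}.

For \eqref{first2}, let $\tau=\min J$. On $J$ we have $|b(\cdot,\xi)-b(\tau,\xi)|\le C\delta\sqrt n$. Lemma \ref{mart}, applied to the stochastic integral of this difference, yields
\[
|u(s,\xi)-u(t,\xi)-b_i(\tau,\xi)B^i_{t,s}|\le C\delta^2n .
\]
Replacing $u(\cdot,\xi)$ by $u(\cdot,x)$ and $b(\tau,\xi)$ by $b(t,x)$ costs at most $C\delta^2n$.

For $x'\ne x$, expand $u(s,\cdot)$ around $x$ using the bound on $D^2u$, and apply the case just proved.
\end{proof}

The last lemma is deterministic. Let $\Psi$ be the finite set of functions $z^\beta\chi(z)$ with $|\beta|\le m$.

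\begin{lem}\label{interp}
Let $v$ be of class $C^m$ on the closed ball with centre $y_0$ and radius $\e$. Then, with suprema and oscillation taken over this ball,
\[
\max_{j\le m}\e^j\sup|D^jv|\le c\max_{\psi\in\Psi}\Big|\int v(y)\psi_\e(y-y_0)\,dy\Big|+c\,\e^m\operatorname{osc}D^mv .
\]
\end{lem}

\begin{proof}
By scaling, take $\e=1$ and $y_0=0$. Let $v_0$ be the ordinary Taylor polynomial of $v$ of order $m$ at $0$. Then $\|v-v_0\|_{C^m}\le c\operatorname{osc}D^mv$. On ordinary polynomials of degree at most $m$, the map $v_0\mapsto\max_{\psi\in\Psi}|\int v_0\psi|$ is a norm, since it can vanish only if $\int v_0^2\chi=0$. It is therefore equivalent to the $C^m$ norm.
\end{proof}

\section{Forward and backward Taylor expansion}

Assume (A1)--(A3), and let $a$ and $b_i$ be $f$ and $g_i$ evaluated along $u$. Definition \ref{class} with $s=t$ shows that $a$ and $b$ are bounded by $C$ on $Z$, and that $b$ is $C$-Lipschitz in $x$ there. Hence \eqref{first1} holds.

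Fix $\omega$ outside the null sets of Section 3 and of the countably many identities \eqref{dY} below. Fix $(t,x)$ with $|x|\le N$, and let $P=P^{t,x}$. The coefficients of $P$ and the vectors $V_i$ are bounded by $C$. Define
\begin{align*}
v(s,y)&=u(s,y)-P_{t,s}(y-x),\\
\tilde a(s,y)&=a(s,y)-(\cL P)_{t,s}(y-x),\\
\tilde b_i(s,y)&=b_i(s,y)-(\partial_iP)_{t,s}(y-x).
\end{align*}
Let $J\in\cJ_n$ contain $t$, and let $\e$ be a power of $2$ such that
\begin{equation}\label{small}
\delta\le\e,\qquad \bar r:=\e+\delta\sqrt n\le1/C_0 .
\end{equation}
Here $C_0$ is a sufficiently large constant of the type $C$. We work in the moving cylinder
\[
Q=\{(s,y):\ s\in J,\ |y-x_s|\le\e\},\qquad x_s=x-V_iB^i_{t,s},
\]
which may extend to both sides of $t$. We shall estimate
\[
E=\max_{0\le j\le2}\e^j\sup_Q|D^jv|,\qquad G=\max_i\sup_Q|\tilde b_i-V_i\cdot Dv| .
\]
On $Q$ we have $\lambda(s-t)+|y-x|\le C\bar r$. In particular $|y|\le N+1$, and so $E,G\le C$.

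\subsection{The equation for the remainder}

\begin{lem}\label{cons}
Under \eqref{small},
\[
\sup_Q|\tilde a|\le C\big(\e^{-2}E+\bar r^{\,m-2}\theta_f(\bar r)\big),\qquad
G\le C\big(\bar r\e^{-1}E+\bar r^{\,m-1}\theta_g(\bar r)\big).
\]
\end{lem}

\begin{proof}
Fix $(s,y)\in Q$. We evaluate polynomials in $d$ variables at the times $(t,s)$ and the point $y-x$, without changing the notation. By Lemma \ref{levy}, a polynomial whose coefficients are at most $C$ and whose terms have degree between $j$ and $m^2$ has absolute value at most $C\bar r^{\,j}$. In particular
\[
z=\big(y-x,P^\circ,(DP)^\circ,(D^2P)^\circ\big)
\]
satisfies $\lambda(s-t)+|z|\le C\bar r\le1$. Evaluation is multiplicative, so $\hat f_{t,s}(z)$ is the value of $\hat f[P]$. By \eqref{formal} it differs from $\cL P$ by at most $C\bar r^{\,m-1}$. Now (A1) and the inequality $\bar r\le\theta_f(\bar r)$ give
\[
|f(s,y,P,DP,D^2P)-\cL P|\le C\bar r^{\,m-2}\theta_f(\bar r).
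\]
By the Lipschitz condition, $|a(s,y)-f(s,y,P,DP,D^2P)|\le C\e^{-2}E$. This proves the first bound.

For the second bound, drop the last component of $z$ and put
\[
z'=\big(y-x,\ u(s,y)-u(t,x),\ Du(s,y)-Du(t,x)\big)=z+(0,v,Dv).
\]
By \eqref{first1}, $|z'|\le C\bar r$. Thus (A2) and \eqref{formal} give
\[
|b_i(s,y)-(\hat g_i)_{t,s}(z')|\le C\bar r^{\,m-1}\theta_g(\bar r),\qquad
|(\hat g_i)_{t,s}(z)-\partial_iP|\le C\bar r^{\,m}.
\]
On the segment from $z$ to $z'$, the derivative of $(\hat g_i)_{t,s}$ in the variable $u$ is bounded by $C$, and its derivative in $p$ is within $C\bar r$ of $V_i$. Therefore
\[
|(\hat g_i)_{t,s}(z')-(\hat g_i)_{t,s}(z)-V_i\cdot Dv|\le C(|v|+\bar r|Dv|)\le C\bar r\e^{-1}E .
\]
Adding the three estimates completes the proof.
\end{proof}

\subsection{Averages in the moving frame}

\begin{lem}\label{avg}
For $\psi\in\Psi$ let $Y_s=\int v(s,y)\psi_\e(y-x_s)\,dy$. Under \eqref{small},
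\[
\sup_{s\in J}|Y_s-Y_t|\le C\Big(\delta^2\sup_Q|\tilde a|+\delta^2\e^{-2}E+\delta\sqrt n\,G+\delta^{m+1}\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: deterministic parameters.} Let $P'$ be a deterministic polynomial of degree at most $m$, and let $x',V'_1,\dots,V'_\ell\in\R^d$ be deterministic. Put
\begin{gather*}
v'=u-P'_{0,s}(y),\qquad \tilde a'=a-(\cL P')_{0,s}(y),\qquad \tilde b'_i=b_i-(\partial_iP')_{0,s}(y),\\
\phi(s,y)=\psi_\e(y-x'+V'_iB^i_s),\qquad Y'_s=\int v'\phi\,dy .
\end{gather*}
By \eqref{dP}, $dv'=\tilde a'\,ds+\tilde b_i'\,dB^i$. Apply It\^o's product rule for each $y$, integrate in $y$, and integrate by parts in the martingale term. This gives
\begin{equation}\label{dY}
\begin{split}
dY'={}&\Big(\int\big[\tilde a'\phi+\tilde b'_i\,V'_i\cdot D\phi+\tfrac12v'D^2\phi(V'_i,V'_i)\big]dy\Big)ds\\
&+\Big(\int(\tilde b'_i-V'_i\cdot Dv')\,\phi\,dy\Big)dB^i .
\end{split}
\end{equation}
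Put $\eta=\delta^{m+1}$. Let $\mathcal M_n$ consist of the stochastic integrals in \eqref{dY}, with the integrand multiplied by $\mathbf 1_J$, for all $J\in\cJ_n$, all $\psi\in\Psi$, all powers of two $\e\in[\delta,1]$, and all $(P',x',V')$ with coordinates in $\eta\mathbb Z\cap[-1/\delta,1/\delta]$. This family is indexed by a deterministic set of at most $2^{cn}$ elements, and we apply Lemma \ref{mart} to it with some $\kappa\ge m+2$.

\emph{Step 2: choice of the parameters.} Define a linear map on polynomials by
\[
\Gamma(w\,y^\beta)=\sum_{w=w'w''}I^{w'}_{t,0}\;w''\,(y-x)^\beta .
\]
By \eqref{chen}, $(\Gamma S)_{0,s}(y)=S_{t,s}(y-x)$ for every polynomial $S$. The map $\Gamma$ commutes with $D$. It also commutes with $\partial_0,\dots,\partial_\ell$, because it removes letters on the left and they remove letters on the right. Hence the choice
\[
(P',x',V')=(\Gamma P,\ x+V_iB^i_t,\ V)
\]
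would give exactly $v,\tilde a,\tilde b$ and $Y$. Its coordinates are bounded by $C$, and $C\le1/\delta$ by \eqref{small}. We let $(P',x',V')$ be a nearest point of the grid of Step 1.

The centre of $\phi(s,\cdot)$ is then within $C\eta\le\e/2$ of $x_s$. So, for $s\in J$, the support of $\phi$ lies in $Q$. On $Q$, the functions $v',Dv',\tilde a',\tilde b'$ differ from $v,Dv,\tilde a,\tilde b$ by at most $C\eta$. Since $|Dv|\le C$ on $Q$, we also have $|Y'-Y|\le C\eta$ on $J$.

\emph{Step 3: the estimate.} We have $\int|D^j\phi|\,dy\le c\,\e^{-j}$, and $|\tilde b_i|\le G+C\e^{-1}E$ on $Q$. So on $J$ the drift in \eqref{dY} is at most
\[
C\big(\sup_Q|\tilde a|+\e^{-1}G+\e^{-2}E+\e^{-2}\eta\big),
\]
and the diffusion coefficient is at most $C(G+\eta)$. Apply Lemma \ref{mart} with $\sigma=C\delta(G+\eta)$, which lies in $[\delta^{m+2},1]$. The martingale part has oscillation at most $C\delta\sqrt n\,(G+\eta)$ on $J$. Since $|J|\le2\delta^2$ and $\delta\le\e$, the lemma follows.
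\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
As $P$ has degree at most $m$, $D^mP$ is a constant. Hence the oscillation of $D^mv(s,\cdot)$ on each time section of $Q$ is at most $2K\mu(\e)$. Lemma \ref{interp} gives
\[
E\le C\max_{\psi\in\Psi}\sup_{s\in J}|Y_s|+C\e^m\mu(\e).
\]
The function $v(t,\cdot)$ is the remainder in the ordinary Taylor formula for $u(t,\cdot)$ at $x$. So $|Y_t|\le C\e^m\mu(\e)$.

Now insert Lemmas \ref{avg} and \ref{cons}. We have $\delta\sqrt n\,\bar r/\e\le2n\delta$, $\delta\sqrt n\le\bar r$ and $\delta^{m+1}\le\bar r^{\,m}\theta_g(\bar r)$. Therefore
\begin{equation}\label{close}
E\le C_1\big(\delta^2\e^{-2}+n\delta\big)E
+C_1\big\{\e^m\mu(\e)+\delta^2\bar r^{\,m-2}\theta_f(\bar r)+\bar r^{\,m}\theta_g(\bar r)\big\}.
\end{equation}
The constant $C_1$ is of the type $C$, and it is the same for all $t,x,n,J,\e$ that satisfy \eqref{small}.

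Let $(h,k)$ be given. For $h=0$, \eqref{est} is the ordinary Taylor formula. Let $C_2$ be a large constant of the type $C$. If $r\ge1/C_2$, then \eqref{est} holds because $|R|\le C$ and $r^m\theta_g(r)\ge C_2^{-m-1}$.

Suppose then that $h\ne0$ and $r<1/C_2$. Choose $n$ and $J$ by \eqref{scale} with $s=t+h$. Let $\e$ be the smallest power of $2$ with
\[
\e\ge\max(\rho,\,2C_1\delta).
\]
Since $\delta\le2|h|^{1/2}$ and $\rho\le Cr$, we have $\e\le8C_1\rho$ and $\bar r\le Cr$. Also $n\delta\le2\sqrt\delta$. So if $C_2$ is large enough, then \eqref{small} holds and $C_1n\delta\le\frac14$. The first term on the right of \eqref{close} is then at most $E/2$, and it can be moved to the left.

Finally, $|x+k-x_{t+h}|\le\rho\le\e$. Thus $(t+h,x+k)\in Q$ and $|R|\le E$. The estimate \eqref{est} follows from $\e\le C\rho$, $\bar r\le Cr$, $\delta^2\le4|h|$ and the concavity of the moduli.
\end{proof}

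\begin{rem}\label{sys}
For vector-valued $u$, \eqref{est} holds with $\rho$ replaced by $r$. Take $V=0$ in the definitions of $Q$ and $G$. In Lemma \ref{cons} the term $\bar r\e^{-1}E$ then becomes $\e^{-1}E$, and in \eqref{close} the term $n\delta$ becomes $\delta\sqrt n/\e$. It is absorbed by choosing $\e\ge\max(|k|,4C_1\delta\sqrt n)$. Nothing else changes.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\rho\le1$ we have $|h|\le\rho^2$ and $|k|\le\rho+C\lambda(h)$. Hence $r\le C\rho\sqrt{\log(e/\rho)}$. Inserting this in \eqref{est} gives (i), and also the ``if'' part of (ii) with $\mu(\rho)=\rho^\gamma$.

For the ``only if'' part take $h=0$. The ordinary Taylor polynomials of $u(t,\cdot)$ at two nearby points $x,x'$ then differ by $O(|x-x'|^{m+\gamma})$ on the ball of radius $|x-x'|$ around $x$. By scaling and the equivalence of norms on polynomials, their coefficients of order $m$ differ by $O(|x-x'|^\gamma)$.
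\end{proof}

\begin{proof}[Proof of Corollary \ref{bbm}]
By \eqref{first1}, the increments of $\zeta_2$ and $\zeta_3$ are at most $Cr$ on bounded sets. The same is then true of $G_2(x,\zeta_3)$ and of $f(t,x):=F_1(x,\zeta_2(t,x))$. So $f$ is of class $\cT^{0,\id}$, and by \eqref{first2} the components of $\zeta_2$ are of class $\cT^{1,\id}$. By the ordinary Taylor formula for $G_1$, the field $g(t,x):=G_1(x,\zeta_2(t,x))$ is of class $\cT^{1,\id}$, with
\[
g_{11}=D_zG_1\,G_2,\qquad D_xg=D_xG_1+D_zG_1\,D\zeta_2,
\]
where $z$ is the second argument of $G_1$. All bounds obtained in this way are in $L^\infty_-$.

Apply Theorem \ref{main} with $m=2$, $\mu=\id$ and $V=0$. Then \eqref{second} is \eqref{old} with $b=g$, $c=g_{11}$, $q=D_xg$ and $a=f-c/2$, which are the coefficients of \cite{BBM}. The bound is $|R|\le Cr^3$, and it extends trivially to bounded $|k|>1$. Finally, for $\alpha<\frac12$ the ratio $r^3/(|h|+|k|^2)^{3\alpha}$ is bounded on bounded sets.
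\end{proof}

\section{The converse theorem and sharpness}

\subsection{From the expansion to the equation}

\begin{proof}[Proof of Theorem \ref{equiv}]
Again let $a$ and $b_i$ be $f$ and $g_i$ evaluated along $u$.

(a)$\Rightarrow$(b). Replace $f$ by the field $a(t,x)$. This changes neither \eqref{spde} nor \eqref{second}. The new drift does not depend on $(u,p,X)$ and is of class $\cT^{0,\theta_f}$ for some $\theta_f$. So Corollary \ref{cor}(i) applies with $m=2$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Fix $x$ and omit it from the notation. Fix $t\le1$ and $\e>0$, and put
\[
W_s=u(s)-u(0)-\int_0^sa\,ds'-\int_0^sb_i\,dB^i .
\]
For a stopping time $\tau\le t$ and $s\ge\tau$, write
\[
R_s=R(\tau,x;s-\tau,0),\qquad \Delta_i(s)=b_i(s)-b_i(\tau)-c_{ji}(\tau)B^j_{\tau,s}.
\]
Converting $I^{ji}$ to an It\^o integral in \eqref{second}, we get
\begin{equation}\label{W}
W_s-W_\tau=R_s-\int_\tau^s(a-a(\tau))\,ds'-\int_\tau^s\Delta_i\,dB^i .
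\end{equation}
Let $\tau'$ be the minimum of $t$ and the infimum of the times $s>\tau$ at which one of the inequalities
\[
|R_s|\le\e\big(s-\tau+|B_{\tau,s}|^2\big),\qquad|a(s)-a(\tau)|\le\e,\qquad|\Delta(s)|\le\e,\qquad|B_{\tau,s}|\le1
\]
fails. It is a stopping time. By (c) and continuity, $\tau'>\tau$ almost surely on $\{\tau<t\}$.

Fix a sign. Since $|B_{\tau,s}|^2=\ell(s-\tau)+2\int_\tau^sB^i_{\tau,s'}\,dB^i_{s'}$, \eqref{W} gives
\[
\pm(W_{\tau'}-W_\tau)\le(\ell+2)\e(\tau'-\tau)+\int_\tau^{\tau'}H_i\,dB^i,\qquad H_i(s)=2\e B^i_{\tau,s}\mp\Delta_i(s),
\]
and $|H|\le3\e$ on $[\tau,\tau']$. Put $\kappa=(\ell+2)\e+\frac92\e^2$. The exponential martingale of $\int H_i\,dB^i$ shows that
\[
\EE\big[\exp\big(\pm(W_{\tau'}-W_\tau)-\kappa(\tau'-\tau)\big)\,\big|\,\mathcal F_\tau\big]\le1 .
\]

Let $\mathcal S$ be the set of stopping times $\tau\le t$ with $\EE\exp(\pm W_\tau-\kappa\tau)\le1$. It contains $0$, it is stable under $\tau\mapsto\tau'$, and by Fatou's lemma it is closed under increasing limits. Starting from $\tau_0=0$, choose $\tau_{n+1}\ge\tau_n$ in $\mathcal S$ such that
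\[
\EE\tau_{n+1}\ge\sup\{\EE\sigma:\ \sigma\in\mathcal S,\ \sigma\ge\tau_n\}-2^{-n}.
\]
The limit $\tau$ is in $\mathcal S$, and $\EE\tau'\le\EE\tau_{n+1}+2^{-n}$ for all $n$. Hence $\tau'=\tau$ almost surely, which forces $\tau=t$.

We have shown that $\EE e^{\pm W_t}\le e^{\kappa t}$ for both signs. Letting $\e\to0$ gives $\EE\cosh W_t\le1$, so $W_t=0$ almost surely. As $W$ is continuous, (a) follows.
\end{proof}

\subsection{Counterexamples}

In both examples $d=\ell=1$. We use the fact that $\PP(B_h>\lambda(h))\ge h^{2/3}$ for small $h$.

\begin{eg}\label{sharp}
Let $\mu$ be a deterministic modulus, and put
\[
\phi(z)=z+\int_0^{z^+}\frac{(z-y)^{m-1}}{(m-1)!}\,\mu(y)\,dy,\qquad u(t,x)=\phi(x+B_t).
\]
Then $\phi'\ge1$, and $\phi^{(m)}(z)=\mu(z^+)$ has modulus $\mu$. The field $u$ solves both equations
\begin{equation}\label{two}
du=\tfrac12D^2u\,dt+Du\,dB,\qquad\quad du=\tfrac12D^2u\,dt+g(u)\,dB,
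\end{equation}
where $g=\phi'\circ\phi^{-1}$ is of class $\cT^{m-1,\mu}$. Let $\mathbf 1$ be the word with the single letter $1$. For both equations,
\[
P=\sum_{j\le m}\frac{\phi^{(j)}(x+B_t)}{j!}\,(y+\mathbf 1)^j
\]
solves \eqref{formal}, since $\partial_0P=0$, $\partial_1P=DP$ and $g\circ\phi=\phi'$. Take $x=-B_t$ and suppose that $z:=k+B_{t,t+h}\ge0$. The concavity of $\mu$ gives
\[
R=\phi(z)-z\ge\frac{z^m\mu(z)}{(m+1)!}.
\]
With $h=0$ this shows that the first term of \eqref{est} is attained.

Next we use fast times, as in \cite{OT}. Let $h_n\downarrow0$ be any deterministic sequence. A fixed interval contains of the order of $1/h_n$ disjoint intervals of length $h_n$. So the open sets $\bigcup_{n\ge n_0}\{t:B_{t,t+h_n}>\lambda(h_n)\}$ are almost surely dense. By Baire's theorem there is almost surely a $t$ such that
\[
R(t,-B_t;h_n,0)\ge\frac{\lambda(h_n)^m\mu(\lambda(h_n))}{(m+1)!}\qquad\text{for infinitely many }n.
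\]
For the second equation in \eqref{two} we have $V=0$, $\theta_f=\id$ and $\theta_g=\mu$. Along this sequence the third term of \eqref{est} is attained, and the other two are of smaller order.

Suppose now that $\mu(r)\log^{m/2}(1/r)$ does not tend to $0$. For a suitable sequence $h_n$ we obtain $R\ge c\,h_n^{m/2}$ infinitely often, with $c>0$. So almost surely the estimate $R=o((|h|+|k|^2)^{m/2})$ fails at some point. For the first equation, which has linear coefficients, this shows that the shift in $\rho$ cannot be omitted. For the second, it shows that Corollary \ref{cor}(i) and the implication (a)$\Rightarrow$(b) fail for \emph{every} deterministic modulus $\theta_g$ that violates our condition.
\end{eg}

For systems there is in general no single moving frame. One might still hope for the estimate $R=o(|h|+|k|^2+|B_{t,t+h}|^2)$, which follows from \eqref{peano} in the scalar case. The next example disproves this.

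\begin{eg}
For $n\ge2$ let $h_n=2^{-n^{16}}$, $\kappa_n=\lceil n^{-4}h_n^{-1/2}\rceil$ and $S_n(t)=\sin(2\pi t/h_n)$. Put
\begin{gather*}
u_1=\sum_n n^{-2}h_nS_n(t)\sin\kappa_nx,\qquad u_2=\sum_nY_n(t)\cos\kappa_nx,\\
Y_n(t)=n^{-2}h_n\kappa_n\int_0^te^{-\kappa_n^2(t-s)}S_n(s)\,dB_s .
\end{gather*}
The function $u_1$ is in $C^{0,2}$, and $a=\partial_tu_1$ is continuous. Apply the exponential inequality on a grid of mesh $\kappa_n^{-2}$, and then the Borel--Cantelli lemma. Almost surely, for large $n$,
\[
\Big|\int_s^tS_n\,dB\Big|\le c\,n^8\kappa_n^{-1}\big(1+\kappa_n^2(t-s)\big)\qquad\text{for all }s\le t .
\]
Integration by parts gives $|Y_n|\le cn^6h_n$, so that $\kappa_n^2|Y_n|\le cn^{-2}$. Hence $u_2\in C^{0,2}$, and $(u_1,u_2)$ is a regular solution of the linear system
\[
du_1=a(t,x)\,dt,\qquad du_2=D^2u_2\,dt+Du_1\,dB .
\]

For $k=0$ the second order remainder of $u_2$ is
\[
R=u_2(t+h,x)-u_2(t,x)-D^2u_2(t,x)\,h-Du_1(t,x)B_{t,t+h}.
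\]
Take $h=h_n$, and let $t$ be a multiple of $h_n$. The Fourier coefficient of $\cos\kappa_nx$ in $R$ is
\[
n^{-2}h_n\kappa_n\int_t^{t+h_n}S_n\,dB+O(n^{-2}h_n).
\]
The integral is Gaussian with variance $h_n/2$ and is independent of $B_{t,t+h_n}$. The $1/h_n$ choices of $t$ are independent. So almost surely, for all large $n$, there is a $t$ for which the integral exceeds $\lambda(h_n)/\sqrt2$ while $|B_{t,t+h_n}|^2\le h_n$. For this $t$ we get $\sup_{|x|\le\pi}|R|\ge c\,n^2h_n$ with $c>0$. Thus $R/(|h|+|B_{t,t+h}|^2)$ is not even locally bounded.
\end{eg}

\section{Application to Stochastic PDEs}

\subsection{Regular solutions are stochastic viscosity solutions}

Let $\ell=1$, and consider the equation of \cite[Section 6]{BBM},
\begin{equation}\label{strat}
du=F(x,u,Du,D^2u)\,dt+g(x,Du)\circ dB .
\end{equation}
As in that paper, it is understood as \eqref{spde} with $f=F+\frac12D_pg\cdot(D_xg+XD_pg)$. With $\Delta B=B_{t,t+h}$, the polynomial in \eqref{second} becomes
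\begin{equation}\label{jet}
u+\vartheta h+p\cdot k+g\,\Delta B+D_xg\cdot\big(k+\tfrac12V\Delta B\big)\Delta B+\tfrac12X(k+V\Delta B,\,k+V\Delta B).
\end{equation}
Here $(\vartheta,p,X)=(F,Du,D^2u)$, and $g$, $D_xg$ and $V=D_pg$ are taken at $(x,p)$.

A test field $\varphi\in C^{0,2}$ at a random point $(\tau,\xi)$, in the sense of \cite[Definition 6.2]{BBM}, need not be adapted. It has the expansion \eqref{jet} with $(u,p,X)=(\varphi,D\varphi,D^2\varphi)(\tau,\xi)$, some coefficient $\vartheta$, and a remainder $O((|h|+|k|^2)^{3\alpha})$ with $\alpha>\frac13$. The subsolution property requires
\[
\vartheta\le F\big(\xi,u(\tau,\xi),D\varphi(\tau,\xi),D^2\varphi(\tau,\xi)\big)
\]
whenever $\tau>0$ and $u-\varphi$ has at $(\tau,\xi)$ a local maximum, equal to $0$, among points with $t\le\tau$. The supersolution property is symmetric. The verification of these properties in \cite{BBM} applies \eqref{old} to $u$, and so relies on $3$-fold differentiability. That hypothesis can now be dropped.

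\begin{prop}
Let $F$ be continuous and nondecreasing in $X$, and let $g$ have locally H\"older continuous first derivatives. Then every regular solution of \eqref{strat} is a stochastic viscosity solution.
\end{prop}

\begin{proof}
At a maximum as above, $Du=D\varphi$ and $D^2u\le D^2\varphi$. So $u$ and $\varphi$ have the same $g$, $D_xg$ and $V$. Take $h<0$ and $k=-V\Delta B$. Then the last term of \eqref{jet} vanishes, and $\rho^2=|h|$. The remainder of $u$ is $o(|h|)$ by Theorem \ref{equiv}. That of $\varphi$ is $O(\lambda(h)^{6\alpha})=o(|h|)$. Hence
\[
0\ge(u-\varphi)(\tau+h,\xi+k)=\big(F(\xi,u,Du,D^2u)-\vartheta\big)h+o(|h|).
\]
Therefore $\vartheta\le F(\xi,u,Du,D^2u)\le F(\xi,u,D\varphi,D^2\varphi)$. The proof of the supersolution property is the same.
\end{proof}

\subsection{Nondegenerate equations}

By Example \ref{sharp}, the remainder $O((|h|+|k|^2)^{3\alpha})$ of \cite{BBM} can fail for regular solutions of degenerate equations. For nondegenerate equations it holds for every regular solution at positive times.

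\begin{prop}
Let $f\in C^1$ and $g_i\in C^2$ be deterministic. Let $u$ be a regular solution of \eqref{spde} along which $D_Xf-\frac12D_pg_i\otimes D_pg_i$ is positive definite on $[0,1]\times\R^d$. Then almost surely, for every $\gamma<1$, the remainder in \eqref{second} is $O(\rho^{2+\gamma})$, locally uniformly in $(0,1]\times\R^d$. In particular it is $O((|h|+|k|^2)^{3\alpha})$ for every $\alpha<\frac12$.
\end{prop}

\begin{proof}
We use the following consequence of \cite[Theorems 5.1 and 7.2]{Kr} and the Sobolev embedding. Let $A$ and $\sigma_i$ be bounded predictable coefficients on $\R^d$. Assume, uniformly in $(t,\omega)$, that $A$ is uniformly continuous in $x$, that $\sigma_i$ is Lipschitz in $x$, and that $A-\frac12\sigma_i\otimes\sigma_i$ is uniformly positive definite. Let $0<\gamma<1$ and $p>(d+2)/(1-\gamma)$, and let $\tau\le1$ be a stopping time. If $v\in L^p(\{0<t\le\tau\};W^{2,p})$ solves
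\begin{equation}\label{lin}
dv=(A:D^2v+F)\,dt+(\sigma_i\cdot Dv+G_i)\,dB^i,\qquad v(0)=0,
\end{equation}
then
\begin{equation}\label{kry}
\EE\sup_{t\le\tau}\|v(t)\|^p_{C^{1+\gamma}}\le c\,\EE\int_0^\tau\big(\|F\|^p_{L^p}+\|G\|^p_{W^{1,p}}\big)dt .
\end{equation}
The constant depends only on $d,p,\gamma$ and the bounds and moduli just listed.

Fix a closed ball $U$, and let $U'$ be its closed unit neighbourhood. By tightness and continuity, there is a stopping time $\tau$, with $\PP(\tau<1)$ as small as we wish, that has the following property. On $(0,\tau]\times U'$, the field $(u,Du,D^2u)$ has a deterministic bound and a deterministic modulus of continuity in $x$, and the matrix in the statement has a deterministic positive lower bound.

Let $u_\eta$ be a difference quotient of $u$ with step $\eta$ in a coordinate direction. It satisfies
\[
du_\eta=(A_\eta:D^2u_\eta+F_\eta)\,dt+(\sigma_{\eta,i}\cdot Du_\eta+G_{\eta,i})\,dB^i .
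\]
Here $A_\eta$ and $\sigma_{\eta,i}$ are the averages of $D_Xf$ and $D_pg_i$ over the segment joining the two values of $(x,u,Du,D^2u)$. The term $F_\eta$ is an affine function of $(u_\eta,Du_\eta)$, and $G_\eta$ is an affine function of $u_\eta$. Their coefficients are the averages of the other first derivatives of $f$ and $g$. So on $(0,\tau]\times U$, uniformly in small $\eta$, the coefficients $A_\eta$ and $\sigma_\eta$ have the properties listed above, $F_\eta$ is bounded, and $G_\eta$ is bounded and Lipschitz in $x$. Extend $A_\eta$ and $\sigma_\eta$ to $\R^d$ by composing them with the projection onto $U$.

Let $\zeta$ be a smooth function with compact support in $(0,1]\times\operatorname{int}U$. Then $v=\zeta u_\eta$ solves an equation \eqref{lin} in which $F$, $G$ and $DG$ are supported in $U$ and bounded uniformly in $\eta$. For fixed $\eta$, $D^2v$ is bounded, so \eqref{kry} applies. Letting $\eta\to0$, Fatou's lemma gives $\sup_{t\le\tau}\|\zeta Du\|_{C^{1+\gamma}}<\infty$ almost surely.

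Thus $D^2u$ is $\gamma$-H\"older continuous in $x$, locally uniformly in $(0,1]\times\R^d$. Corollary \ref{cor}(ii), applied on the intervals $[t_0,1]$ with rational $t_0>0$, gives the first assertion. The second follows from $\rho\le Cr$ by taking $2+\gamma>6\alpha$.
\end{proof}

\end{document}
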